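\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\X}{\mathbb{X}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Non-degenerate tetrahedron and simplex maps]{Non-degenerate tetrahedron and simplex maps: invertibility and entwining equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A solution of the set-theoretic $n$-simplex equation is {\em non-degenerate} when, for each $i$, its $i$-th component is invertible in the $i$-th argument. We prove that on a finite set such a solution has all $2^n$ {\em companion maps (partial inverses)}, and that in characteristic zero every non-degenerate rational solution is birational. For a rational tetrahedron map, possibly with spectral parameters, non-degeneracy yields seven of the eight companion maps, and an example with parameters shows that the eighth can be missing. We also obtain $2^n(n+1)!$ {\em entwining equations} for the companion maps. For $n=3$ there are $192$ of them, including the fourteen that Kassotakis found for octorational maps.
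\end{abstract}

\maketitle

\section{Introduction}
Zamolodchikov's {\em tetrahedron equation} \cite{Z}
\begin{align}\label{tetra}
T_{123}\circ T_{145}\circ T_{246}\circ T_{356}=T_{356}\circ T_{246}\circ T_{145}\circ T_{123}
\end{align}
is the case $n=3$ of the {\em $n$-simplex equation}, whose case $n=2$ is the Yang--Baxter equation. We consider solutions that are maps $T:\X^n\to\X^n$. For tetrahedron maps and their relation to integrable lattice equations see \cite{KKS,KNPT}, and for constructions with general $n$ see \cite{B,DK,MM}.

Exchanging some inputs of $T$ with the corresponding outputs produces, when this is possible, a {\em companion map} of $T$. Rational maps with all $2^n$ companions are called quadrirational for $n=2$ \cite{ABS}, octorational for $n=3$, and $2^n$-rational in general \cite{KN}. Extending a result on pentagon maps \cite{EKT}, Kassotakis \cite[Theorem 4.1]{K} proved that the companions of an octorational tetrahedron map satisfy fourteen {\em entwining} equations, that is, versions of (\ref{tetra}) whose four maps may differ. He also noted that an equation survives as long as the companions in it exist. Their existence is a hypothesis there.

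For $n=2$ part of this hypothesis is known to be redundant. Building on work of Rump \cite{R}, it was shown in \cite{CCS,CJVV} that a finite left non-degenerate Yang--Baxter map is bijective exactly when it is right non-degenerate. Jedli\v{c}ka and Pilitowska \cite{JP} then proved that every non-degenerate Yang--Baxter map is bijective. These proofs rest on the bijectivity of certain diagonal maps. For $n\geq3$ the analogous maps need not be bijective (Remark \ref{heis}), and for rational maps they need not be defined. We know of no earlier result of this kind for $n\geq 3$.

Here we derive the existence of companions from the simplex equation itself. In Section \ref{s2} we obtain $2^n(n+1)!$ entwining equations for every $n$ (Theorem \ref{ent}). In Section \ref{s3} we prove that a non-degenerate $n$-simplex map, finite or rational, is invertible, and we reduce $2^n$-rationality to a short list of conditions (Theorem \ref{inv}). For tetrahedron maps one condition remains, and it cannot be removed when spectral parameters are allowed. In Section \ref{s4} we prove that on a finite set non-degeneracy alone gives all the companions, and hence all the entwining equations (Theorem \ref{fin}).

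\section{Simplex maps, companion maps and entwining equations}\label{s2}
Let $n\geq2$, $N=n+1$, $M=\binom N2$ and $[n]=\{1,\dots,n\}$. Unless stated otherwise, we work in one of two settings.
\begin{itemize}
\item[(F)] $\X$ is a non-empty finite set.
\item[(R)] $\X$ is an irreducible variety over an algebraically closed field $\Bbbk$ of characteristic zero. Maps are rational, and ``invertible'' means birational.
\end{itemize}

\begin{definition}
Label the factors of $\X^M$ by the pairs $\{l,m\}\subset[N]$. For $T:\X^n\to\X^n$, let $T_l$ act as $T$ on the factors $\{l,m\}$, $m\neq l$, taken in increasing order of $m$. We call $T$ an {\em $n$-simplex map} if
\begin{align}\label{simplex}
T_1\circ T_2\circ\cdots\circ T_N=T_N\circ\cdots\circ T_2\circ T_1.
\end{align}
\end{definition}
For $n=3$, numbering the pairs lexicographically gives (\ref{tetra}). In (R) we allow {\em spectral parameters}: $T$ may depend rationally on $n$ points of an irreducible variety $\Lambda$, and then $T_l$ carries the parameters $\lambda_m$, $m\neq l$. All statements refer to generic parameters. Constant maps are the case where $\Lambda$ is a point.

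\begin{definition}
Write $T(x)=(u_1,\dots,u_n)$. For $I\subset[n]$, let $\pi_I:\X^n\to\X^n$ replace $x_i$ by $u_i$ for all $i\in I$. The set $I$ is {\em admissible} if $\pi_I$ is invertible. In that case the {\em companion map} $c^IT:=\pi_{[n]\setminus I}\circ\pi_I^{-1}$ is said to exist. The map $T$ is {\em non-degenerate} if $\{1\},\dots,\{n\}$ are admissible.
\end{definition}
Thus $c^\emptyset T=T$, and $c^{[n]}T=T^{-1}$ when it exists. A rational map is $2^n$-rational exactly when every $I$ is admissible.

We use the description of (\ref{simplex}) by colourings of cubes \cite{KST}. Put $\bar p=1-p$ for $p\in\{0,1\}$, and $(\alpha_1,\alpha_2,\dots)=(0,1,0,1,\dots)$. The facet of a cube on which the $i$-th coordinate equals $p$ is denoted $(i,p)$. A colouring of the facets of the $n$-cube by elements of $\X$ is {\em permitted} if $T$ sends the colours of the facets $(i,\alpha_i)$ to those of the facets $(i,\bar\alpha_i)$. A {\em word} $\ep\in\{0,1\}^n$ {\em selects} the facets $(i,\ep_i)$. We call $\ep$ {\em good} if
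\[
I(\ep):=\{i:\ep_i\neq\alpha_i\}
\]
is admissible. This means that the selected colours are coordinates on the set of permitted colourings.

A colouring of the $(n-1)$-faces of a larger cube is permitted if it is so on each $n$-face, whose directions are numbered $1,\dots,n$ in increasing order. In the $N$-cube the coloured faces are the {\em ridges} $(l,p;m,p')=(l,p)\cap(m,p')$. A word for the facet $(l,p)$ has one letter for each direction $m\neq l$, and it selects $n$ ridges.

Let $\prec$ be a linear order on $[N]$ and let $\beta\in\{0,1\}^N$. Put
\[
\Sigma(\beta,\prec)=\{(l,\beta_l;m,\bar\beta_m):l\prec m\}.
\]
Let $\gamma^l$ be the word with letter $\beta_m$ for $m\prec l$ and letter $\bar\beta_m$ for $m\succ l$. If the words $\gamma^l$ are good, a colouring of $\Sigma(\beta,\prec)$ can be propagated by two {\em sweeps}. One colours the facets $(l,\beta_l)$ in increasing order, and the other colours the facets $(l,\bar\beta_l)$ in decreasing order. In both, the ridges selected by $\gamma^l$ are already coloured when their facet is reached. The first sweep passes through the ridges $(l,\beta_l;m,\beta_m)$, the second through $(l,\bar\beta_l;m,\bar\beta_m)$, and both end on $(l,\bar\beta_l;m,\beta_m)$, $l\prec m$. So they agree exactly when the given colouring extends to a permitted one.

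For $\beta=\alpha$ and the usual order, every $\gamma^l$ equals $(\alpha_1,\dots,\alpha_n)$, and the sweeps are the two sides of (\ref{simplex}). Hence the space $\mathcal C$ of permitted colourings of the $N$-cube is identified with $\X^M$.

\begin{lemma}\label{facet}
Let $T$ be a non-degenerate or invertible $n$-simplex map. For each facet, the map $\mathcal C\to\X^n$ giving its input colours is a component of an invertible map $\mathcal C\to\X^{M-n}\times\X^n$.
\end{lemma}
\begin{proof}
If $T$ is invertible, so is every initial part of a sweep, and the claim follows. Let $T$ be non-degenerate and let $x_{lm}$, $l<m$, be the initial colours. We use induction on $m$.

The inputs of $(m,\alpha_m)$ are the $x_{mk}$ with $k>m$, and the outputs $y_{lm}$ of the facets $(l,\alpha_l)$ with $l<m$. The colour $y_{lm}$ depends only on the $x_{jk}$ with $j\leq l$. It is invertible in $x_{lm}$, because the other inputs of $(l,\alpha_l)$ do not involve $x_{lm}$. (In (R), the inputs of that facet are generic by induction.) So replacing $x_{1m},\dots,x_{m-1,m}$ by $y_{1m},\dots,y_{m-1,m}$ is a triangular invertible change of coordinates. The second sweep is treated in the same way with the order reversed.
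\end{proof}

We say that some ridges {\em determine} a facet if its colours can be computed from theirs by successive applications of good words.

\begin{lemma}\label{count}
Let $T$ be as in Lemma \ref{facet}. If $M$ ridges determine every facet, then their colours are coordinates on $\mathcal C$.
\end{lemma}
\begin{proof}
In (F) they define an injection $\mathcal C\to\X^M$ between sets of equal size. In (R) every facet is generically coloured, by Lemma \ref{facet}, so the successive computations are defined. Hence $\mathcal C\to\X^M$ has a rational left inverse. Both varieties have the same dimension, so this map is birational.
\end{proof}

Let $J\subset[N]$ and let $l_1\prec\dots\prec l_N$ be an ordering of $[N]$. Define $I_l$ to be the set of $m\neq l$ for which exactly one of the following holds:
\begin{itemize}
\item $m\in J$;
\item the orders $\prec$ and $<$ disagree on $\{l,m\}$.
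\end{itemize}
We regard $I_l$ as a subset of $[n]$ by numbering $[N]\setminus\{l\}$ increasingly.

\begin{theorem}\label{ent}
Let $T$ be a non-degenerate or invertible $n$-simplex map. Then the entwining equation
\begin{align}\label{eq}
(c^{I_{l_1}}T)_{l_1}\circ\cdots\circ(c^{I_{l_N}}T)_{l_N}=(c^{I_{l_N}}T)_{l_N}\circ\cdots\circ(c^{I_{l_1}}T)_{l_1}
\end{align}
holds whenever the companions in it exist. If all $2^n$ companions exist, then all the equations (\ref{eq}) hold on an arbitrary set $\X$ as well.
\end{theorem}
\begin{proof}
Let $\beta$ differ from $\alpha$ exactly on $J$. In the facet $(l,p)$, the input ridge in direction $m$ has letter $\alpha_m$ if $m<l$, and $\bar\alpha_m$ if $m>l$. Hence $I(\gamma^l)=I_l$, and the two sides of (\ref{eq}) are the two sweeps from $\Sigma(\beta,\prec)$. These $M$ ridges determine every facet, so they are coordinates by Lemma \ref{count}. The sweeps therefore agree.

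Now let $\X$ be arbitrary and let all words be good. The ridges $\Sigma(\alpha,<)$ are coordinates, and this property is preserved by the following two moves.

(1) Move the first element $l$ to the end, and replace $\beta_l$ by $\bar\beta_l$. This exchanges the inputs of the facet $(l,\beta_l)$ for its outputs, which is a bijection.

(2) Interchange two neighbours $l\prec m$. This replaces $(l,\beta_l;m,\bar\beta_m)$ by $(l,\bar\beta_l;m,\beta_m)$. Fix the other initial colours. Then the remaining inputs of the facets $(l,\beta_l)$ and $(m,\beta_m)$ are fixed. As all words are good, these facets give bijections between the colours of
\[
(l,\beta_l;m,\bar\beta_m),\qquad(l,\beta_l;m,\beta_m),\qquad(l,\bar\beta_l;m,\beta_m).
\]

The two moves reach every pair $(\beta,\prec)$, which completes the proof.
\end{proof}

These moves are set-theoretic counterparts of the inversion and partial transposition symmetries of the operator equation \cite{BMV}. Reversing $\prec$ and complementing $J$ only swaps the sides of (\ref{eq}), so the list has $2^n(n+1)!$ members.

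\begin{example}\label{ex1}
For $n=3$ there are $192$ equations. The usual order gives sixteen, namely the tetrahedron equations for $T$ and $T^{-1}$ and the fourteen equations of \cite{K}. For instance, $J=\{1\},\{4\},\{3\},\{2\}$ give the first four equations of \cite[Theorem 4.1]{K}. Other orders give, with $A=c^{\{1\}}T$ and $B=c^{\{2\}}T$,
\begin{align*}
A_{145}\circ A_{123}\circ T_{246}\circ T_{356}&=T_{356}\circ T_{246}\circ A_{123}\circ A_{145},\\
T_{123}\circ B_{246}\circ B_{145}\circ T_{356}&=T_{356}\circ B_{145}\circ B_{246}\circ T_{123}.
\end{align*}
The words $\gamma^l$ describe the edges of a shortest path from $\bar\beta$ to $\beta$ in the $4$-cube. There are $384$ such paths, and $384\cdot5/16=120$ of them visit the vertex $1111$. These are exactly the paths that use the word $111$, which corresponds to $I=\{1,3\}$. So $(384-120)/2=132$ equations do not involve $c^{\{1,3\}}T$.
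\end{example}

\section{Invertibility of non-degenerate simplex maps}\label{s3}
From now on $T$ is a non-degenerate $n$-simplex map. The {\em diameter} of a non-empty set $I$ is $\max I-\min I$. A {\em progression} is a set $\{a,a+2,\dots,b\}$ with $b\geq a+2$.

\begin{theorem}\label{inv}
In the settings {\rm(F)} and {\rm(R)} the following hold.
\begin{enumerate}
\item Every interval $\{a,a+1,\dots,b\}\subset[n]$ is admissible. In particular, $T$ is invertible.
\item Let $d\geq1$, and suppose that all sets of diameter less than $d$ are admissible. Then every set of diameter $d$ that is not a progression is admissible.
\end{enumerate}
Consequently all $2^n$ companions exist if and only if all progressions are admissible.
\end{theorem}

The idea of the proof is the following. If a companion is missing, one colour of a facet puts a constraint on the other selected colours. The simplex equation allows us to attach arbitrarily many independent data to a single colour, and one colour cannot constrain them all. The first lemma states this with an error term, which is needed for rational maps.

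\begin{lemma}\label{prob}
Let $X,Y,Z$ be non-empty finite sets, $Q=Z\times X\times X$ and $\Omega=Z\times X\times Y\times Q$. Consider maps
\[
g:Q\to X,\quad\Phi:\Omega\to Q,\quad\phi:Z\times Y\times Z\to Z,\quad\psi:Z\times X\times Y\times Z\times X\to X.
\]
Suppose that $\Phi$ and $(z,u,t)\mapsto(z,g(z,u,t))$ send uniform distributions to uniform distributions, and that $\psi$ is bijective in its last argument. Suppose also that, outside a proportion $\delta$ of the points $\omega=(z_0,u_0,y,(z,u,t))$,
\begin{align}\label{ids}
\begin{aligned}
\Phi(\omega)&=\big(\phi(z_0,y,z),\ \psi(z_0,u_0,y,z,u),\ *\big),\\
g(\Phi(\omega))&=g\big(z_0,u_0,g(z,u,t)\big),
\end{aligned}
\end{align}
where $*$ is unspecified. If the image of $G:(z,u,t)\mapsto(z,u,g(z,u,t))$ has at most $(1-\eta)|Q|$ elements, with $0<\eta\leq1$, then for every $k\geq1$
\begin{align}\label{bound}
\eta/4\leq k^2\delta+|X|\,(1-\eta/2)^{\eta k/4}.
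\end{align}
\end{lemma}
\begin{proof}
We construct, by induction on $k$, random elements $Q_i\in Q$, $z_i\in Z$, $u_i\in X$, $1\leq i\leq k$, with three properties.
\begin{itemize}
\item Each $Q_i$ is uniform.
\item The tuple $(u_1,\dots,u_k)$ is uniform on $X^k$ and independent of $(z_1,\dots,z_k)$.
\item The event $E_k$, that $Q_i=(z_i,u_i,*)$ for all $i$ and $g(Q_1)=\dots=g(Q_k)$, has probability at least $1-\binom k2\delta$.
\end{itemize}
For $k=1$ take a uniform point of $Q$. To pass to $k+1$, choose $z_0,u_0,y_1,\dots,y_k$ uniformly and independently of each other and of all previous choices. Each $\omega_i=(z_0,u_0,y_i,Q_i)$ is uniform on $\Omega$. Put
\begin{gather*}
Q_0=(z_0,u_0,g(Q_1)),\qquad Q_i'=\Phi(\omega_i),\\
z_i'=\phi(z_0,y_i,z_i),\qquad u_i'=\psi(z_0,u_0,y_i,z_i,u_i).
\end{gather*}
Then $Q_0$ and each $Q_i'$ are uniform. Given $z_0$ and all $y_i,z_i$, the tuple $(u_0,u_1',\dots,u_k')$ is uniform, because $\psi$ is bijective in its last argument. If $E_k$ occurs and (\ref{ids}) holds at every $\omega_i$, then $E_{k+1}$ occurs for $Q_0,Q_1',\dots,Q_k'$. The probability of failure grows by at most $k\delta$, as required.

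Let $S(z,v)$ be the set of $u$ such that $(z,u,v)$ lies in the image of $G$. Call $(z,v)$ {\em thin} if $|S(z,v)|\leq(1-\eta/2)|X|$. The mean of $|S(z,v)|/|X|$ is at most $1-\eta\leq(1-\eta/2)^2$, so a proportion at least $\eta/2$ of the pairs is thin. Let $H$ be the number of $i$ for which the first component of $Q_i$ and $g(Q_i)$ form a thin pair. The expectation of $H$ is at least $\eta k/2$, and $H\leq k$. Hence $H\geq\eta k/4$ with probability at least $\eta/4$.

If $E_k$ occurs and $H\geq\eta k/4$, there is $v\in X$ such that $u_i\in S(z_i,v)$ for all $i$, and at least $\eta k/4$ of the pairs $(z_i,v)$ are thin. For fixed $v$ and given $z_1,\dots,z_k$, this has probability at most $(1-\eta/2)^{\eta k/4}$. Summing over $v$ gives (\ref{bound}).
\end{proof}

\begin{lemma}\label{rigid}
Let $X,Y,Z$ be non-empty finite sets, or irreducible varieties over $\Bbbk$. Let $g,\Phi,\phi,\psi$ be maps as above that satisfy (\ref{ids}) identically. Suppose that
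\begin{enumerate}
\item some invertible self-map of $Q$ has the form $(z,u,t)\mapsto(z,*,g(z,u,t))$;
\item $\Phi$ is the last component of an invertible self-map of $\Omega$;
\item $\psi$ is invertible in its last argument.
\end{enumerate}
Then $G$ is invertible.
\end{lemma}
\begin{proof}
For finite sets, (\ref{bound}) with $\delta=0$ and $k\to\infty$ shows that $G$ is onto.

Consider varieties, and suppose that $G$ is not birational. Choose dense open subsets between which the birational maps in (1)--(3) are isomorphisms. The maps $\Phi$ and $\omega\mapsto(z_0,u_0,g(z,u,t))$ are dominant. So there is a dense open subset of $\Omega$ on which every map in (\ref{ids}) is evaluated inside these open subsets, and on which $\phi$ is regular.

If $G$ is not dominant, choose a proper closed subset containing its image. Otherwise $G$ has degree $D\geq2$. As the characteristic is zero, it restricts to a finite \'etale map $V\to V'$ between dense open subsets of $Q$. In that case choose an irreducible component $W$ of the complement of the diagonal in $V\times_{V'}V$. Then $\dim W=\dim Q$.

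All these data are defined over a finitely generated subring of $\Bbbk$. After inverting one element of that ring, the dimensions, geometric irreducibility, and all the properties and identities just listed persist over every closed point \cite[\S3.2]{P}. Fix such a point, and let $\mathbb F_q$ run through the finite extensions of its residue field. By the Lang--Weil estimate \cite{LW}, a geometrically irreducible variety of dimension $r$ has $(1+o(1))q^r$ points over $\mathbb F_q$, and a proper closed subset contains a proportion $O(1/q)$ of them.

On $\mathbb F_q$-points, each of our three birational maps gives a bijection between two subsets of one finite set. Extend it to a permutation, fibre by fibre over the variables that it preserves. Extend $\phi$ arbitrarily. The resulting maps satisfy the hypotheses of Lemma \ref{prob} with $\delta=O(1/q)$. The extended $G$ agrees with the original one outside a proportion $O(1/q)$ of the points.

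If $G$ is not dominant, the image of the extended map has density $O(1/q)$. Otherwise, each point of $W(\mathbb F_q)$ is an ordered pair of distinct points of $V(\mathbb F_q)$ with the same image. A fibre with $m\leq D$ rational points contains $m(m-1)\leq D(m-1)$ such pairs. Therefore
\[
|V(\mathbb F_q)|-|G(V(\mathbb F_q))|\geq|W(\mathbb F_q)|/D,
\]
and the image has density at most $1-1/D+o(1)$.

In both cases (\ref{bound}) holds for a fixed $\eta>0$ and all large $q$. Take $k=\lceil q^{1/3}\rceil$. Since $|X(\mathbb F_q)|$ grows polynomially in $q$, the right-hand side of (\ref{bound}) tends to zero. This is a contradiction.
\end{proof}

We obtain the identities (\ref{ids}) by doubling one direction. Fix a word $\ep$, and let $I=I(\ep)$ have $a=\min I<b=\max I$. Put $e=\ep_a=\bar\alpha_a$, and fix $j$ with $a<j\leq b$. Label the directions of the $N$-cube, in increasing order, by
\[
1,\dots,a-1,\ a',\ a'',\ a+1,\dots,n.
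\]
Call the directions $a',a'',j$ and their six facets {\em active}, and the other directions {\em passive}. The {\em base} of a colouring is its restriction to the facets $(l,\ep_l)$ with $l$ passive. The {\em parameter} of an active facet is the element of $\X^{n-2}$ that colours its ridges with the facets of the base. The twelve ridges shared by two active facets are called {\em edges}. They are arranged as the edges of a three-dimensional cube whose squares are the active facets.

List the passive directions in the order $1,\dots,a-1,n,n-1,\dots,a+1$, omitting $j$. We use two families of words $\theta^l$ for the facets $(l,\ep_l)$. They are defined by their sets $I(\theta^l)$, in the numbering $1,\dots,n$ of the directions of the facet:
\begin{align}
I(\theta^l)&=\{a-1,a\}\ \ (l<a),& I(\theta^l)&=I\cap(l,n]\ \ (l>a),\label{fam1}\\
I(\theta^l)&=\{a-1,a+1\}\ \ (l<a),& I(\theta^l)&=\{a+1\}\cup(I\cap(l,n])\ \ (l>a).\label{fam2}
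\end{align}
The second family is used only for $j=a+1$.

The directions $a',a''$ have the numbers $a-1,a$ in the facet $(l,\ep_l)$ if $l<a$, and $a,a+1$ if $l>a$. Hence the words (\ref{fam1}) have the letters $(\bar e,e)$ in the directions $a',a''$. Likewise the words (\ref{fam2}) have the letter $\bar e$ in all three active directions. A passive direction $m$ listed before $l$ has the number $m$ in this facet, and $m\in I(\theta^l)$ if and only if $m\in I$. Thus in both families
\begin{align}\label{star}
\theta^l\text{ has the letter $\ep_m$ in each passive direction $m$ listed before $l$.}
\end{align}
Let $\mathcal B$ be the set of ridges that the words $\theta^l$ select in the active directions and in the passive directions listed after $l$.

\begin{lemma}\label{base}
Suppose that the words of the chosen family are good. Then $\mathcal B$ determines the base. If three edges and the base determine the six active facets, then $\mathcal B$ and these edges are coordinates on $\mathcal C$.
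\end{lemma}
\begin{proof}
By (\ref{star}), the facets $(l,\ep_l)$ are determined one after another in the listed order. Next the active facets are determined. Finally take the facets $(l,\bar\ep_l)$ in the opposite order, with the same words $\theta^l$. By (\ref{star}), each selected ridge lies in an active facet, in the base, or in a facet $(m,\bar\ep_m)$ with $m$ listed after $l$. So it is already known.

The set $\mathcal B$ has one ridge for each pair of directions that are not both active. Hence $|\mathcal B|=M-3$, and Lemma \ref{count} applies.
\end{proof}

\begin{prop}\label{step}
Let $a=\min I<b=\max I$, and put
\[
I^*=\{a\}\cup\{m+1:a<m<b,\ m\notin I\}.
\]
Suppose that $I\setminus\{a\}$, $I\setminus\{b\}$, $I^*$, $I^*\setminus\{a\}$ and the sets (\ref{fam1}) are admissible. Then $I$ is admissible.
\end{prop}
\begin{proof}
We first treat constant maps. Take $j=b$ and $Z=\X^{n-2}$. In the $n$-cube, let $z\in Z$ be the colours of the facets $(l,\ep_l)$, $l\neq a,b$. Let $u,x,v,t$ be the colours of $(b,\ep_b)$, $(b,\bar\ep_b)$, $(a,e)$, $(a,\bar e)$, respectively. Since $I\setminus\{a\}$ and $I\setminus\{b\}$ are admissible, both $(z,u,t)$ and $(z,x,v)$ are coordinates. Write $v=g(z,u,t)$. Then condition (1) of Lemma \ref{rigid} holds, and we must show that $G$ is invertible.

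We use this notation on the four facets $(a',p)$, $(a'',p)$ of the $N$-cube, where the remaining copy of $a$ plays the role of $a$. On the facets $(b,p)$, consider the words with letters $\ep_m$ in the passive directions. A direction $m$ with $a<m<b$ has the number $m+1$ there. So the letters $(e,e)$ in the directions $a',a''$ give the set $I^*$, and the letters $(\bar e,e)$ give $I^*\setminus\{a\}$. Both words are good.

Consider the edges
\[
u_0=(a'',e;b,\ep_b),\qquad u=(a',\bar e;b,\ep_b),\qquad t=(a',\bar e;a'',\bar e),
\]
whose colours we denote by the same letters. The base and $u_0,u$ determine the facet $(b,\ep_b)$. The word of $I\setminus\{a\}$ then determines first $(a',\bar e)$ and $(a'',\bar e)$, and next $(a',e)$ and $(a'',e)$. All edges are now known, so $(b,\bar\ep_b)$ is determined too. By Lemma \ref{base}, $\mathcal B$ and $u_0,u,t$ are coordinates.

The set $\mathcal B$ contains the parameter $z$ of $(a',\bar e)$ and the parameter $z_0$ of $(a'',e)$. Let $y\in Y$ collect its other colours. We have identified $\mathcal C$ with $\Omega$.

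Let $\Phi=(z',u',t')$ be the coordinates of the facet $(a',e)$. Condition (2) of Lemma \ref{rigid} follows from Lemma \ref{facet}. The parameter $z'$ belongs to the base, so $z'=\phi(z_0,y,z)$. The edge $u'$ lies in $(b,\ep_b)$, so $u'=\psi(z_0,u_0,y,z,u)$. It is invertible in $u$, because the words of $I^*$ and $I^*\setminus\{a\}$ are both good. This is condition (3).

The edge $(a',\bar e;a'',e)$ has the colour $g(z,u,t)$. So the facet $(a'',e)$ has the coordinates $(z_0,u_0,g(z,u,t))$. Computing the edge $(a',e;a'',e)$ from each of its two facets gives the second identity in (\ref{ids}). Lemma \ref{rigid} now shows that $G$ is invertible.

With spectral parameters, replace $\Bbbk$ by an algebraic closure of the field generated by generic $\lambda_m$, $m\neq a$, and take $Z=\X^{n-2}\times\Lambda$. Include $\lambda_{a'}$ in $z_0$, and $\lambda_{a''}$ in $z$ and $z'$. The argument is otherwise unchanged.
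\end{proof}

\begin{proof}[Proof of Theorem \ref{inv}]
(1) If $I$ is an interval, then $I^*=\{a\}$. Each set in the hypothesis of Proposition \ref{step} is then empty, a shorter interval, or $\{a-1,a\}$. Use induction on $b-a$ and, for fixed $b-a$, on $a$.

(2) Let $I=I(\ep)$ have $b-a=d$. The set $\{a-1,a\}$ is admissible by (1). Apart from it and $I^*$, the sets in Proposition \ref{step} are empty or have smaller diameter. So $I$ is admissible if $I^*$ is.

The word of $I^*$ is obtained from $\ep$ by the shift
\[
(\ep_a,\ep_{a+1},\dots,\ep_b)\mapsto(\ep_a,\ep_a,\ep_{a+1},\dots,\ep_{b-1}).
\]
After $r\leq d$ shifts, the letter in position $b$ is $\ep_{b-r}$. If $\ep_a=\dots=\ep_b$, then $I$ is a progression. Otherwise there is a least $r\leq d$ with $\ep_{b-r}\neq\ep_b$. After $r$ shifts the set no longer contains $b$, so it has smaller diameter and is admissible. Applying Proposition \ref{step} $r$ times shows that $I$ is admissible.
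\end{proof}

\begin{cor}\label{oct}
Let $T$ be a non-degenerate rational tetrahedron map. Then $T$, $c^{\{1\}}T$ and $c^{\{3\}}T$ are birational, and $T$ satisfies the $132$ equations of Example \ref{ex1}. It is octorational if and only if $c^{\{2\}}T$ is birational, and it then satisfies all $192$ equations.
\end{cor}
\begin{proof}
The only subset of $[3]$ that is neither empty nor an interval is $\{1,3\}$. An existing companion $c^IT$ is invertible exactly when the complement of $I$ is admissible. Now apply Theorems \ref{inv} and \ref{ent}.
\end{proof}

None of the $n$ non-degeneracy conditions can be dropped from Theorem \ref{inv}. Applying a non-invertible map to one argument and fixing the others gives a non-invertible $n$-simplex map that satisfies the remaining $n-1$ conditions. The next example, which is in the spirit of the linear solutions of \cite{DK}, shows that the condition on progressions cannot be dropped either.

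\begin{example}\label{sharp}
Let $n\geq3$ and $\X=\Lambda=\Bbbk$. In $\Bbbk^n$ put
\[
\xi^0(\lambda)=(1,\lambda,\dots,\lambda^{n-2},\lambda^{n-1}),\qquad\xi^1(\lambda)=(1,\lambda,\dots,\lambda^{n-2},0).
\]
Declare permitted those colourings that give $(i,p)$ the colour $f(\xi^p(\lambda_i))$, where $f$ is a linear form. A word $\ep$ is good exactly when the vectors $\xi^{\ep_i}(\lambda_i)$ are independent. This fails for $\ep=1\cdots1$. It holds for every other word: if $\ep_i=0$, the coefficient of $\lambda_i^{n-1}$ in the determinant is a Vandermonde determinant, up to sign. So we obtain a non-degenerate linear map $T$ whose only missing companion is $c^{\{1,3,5,\dots\}}T$.

To verify (\ref{simplex}), let $F$ be a symmetric bilinear form on $\Bbbk^n$. Colour the ridge $(l,p;m,p')$ by $F(\xi^p(\lambda_l),\xi^{p'}(\lambda_m))$. This colouring is permitted. If it vanishes on $\Sigma(\alpha,<)$, then it vanishes everywhere. Then $F=0$, since any $n$ of the vectors $\xi^0(\lambda_m)$ form a basis. The forms $F$ make up a space of dimension $M$, so every colouring of $\Sigma(\alpha,<)$ extends to a permitted one.

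For $n=3$ and parameters $\lambda,\mu,\nu$, the map is
\begin{gather*}
(x,y,z)\mapsto(u,v,w)=(x-\kappa\lambda^2,\ y+\kappa\mu^2,\ z-\kappa\nu^2),\\
\kappa=\frac{(\mu-\nu)x+(\nu-\lambda)y+(\lambda-\mu)z}{(\mu-\nu)\lambda^2+(\lambda-\mu)\nu^2}.
\end{gather*}
It is not octorational, because $(\mu-\nu)u+(\nu-\lambda)y+(\lambda-\mu)w=0$.
\end{example}

\section{Simplex maps on finite sets}\label{s4}
On a finite set the progressions are admissible as well.

\begin{theorem}\label{fin}
A non-degenerate $n$-simplex map on a finite set has all $2^n$ companion maps. They are bijections, and they satisfy all $2^n(n+1)!$ entwining equations (\ref{eq}).
\end{theorem}

The proof adapts the diagonal argument for finite Yang--Baxter maps \cite{R,CCS}. Here the diagonal map depends on a parameter, and Ramsey's theorem will supply one parameter for which it is bijective.

Denote a square of the $L$-cube by $(S;i,j)$, where $i<j$ are its directions and $S\subset[L]\setminus\{i,j\}$ records its position. Given a labelling $\chi$ of the squares, the six labels of a three-dimensional face $(S;i,j,k)$, $i<j<k$, are
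\begin{align*}
z_{12}&=\chi(S;i,j),&z_{13}&=\chi(S;i,k),&z_{23}&=\chi(S;j,k),\\
z_{12}'&=\chi(S\cup\{k\};i,j),&z_{13}'&=\chi(S\cup\{j\};i,k),&z_{23}'&=\chi(S\cup\{i\};j,k).
\end{align*}

\begin{lemma}\label{ramsey}
Let $Z$ be a finite set and $h\geq1$. For large $L$, every labelling of the squares of the $L$-cube by $Z$ has the following property. There are $\zeta_0,\dots,\zeta_h\in Z$ such that, for each $0\leq r<h$, some three-dimensional face has
\[
z_{12}=z_{13},\qquad z_{23}=\zeta_r,\qquad z_{13}'=z_{23}'=\zeta_{r+1}.
\]
\end{lemma}
\begin{proof}
Choose $R$ such that every colouring of the pairs in $\{0,\dots,R\}$ with $|Z|^{2h+2}$ colours has a monochromatic triangle. Write $i^*=|\{s\in S:s<i\}|$. Apply Ramsey's theorem to subsets of sizes $R+2,\dots,R+h+2$. For large $L$ it gives $R+h+3$ directions within which
\[
\chi(S;i,j)=f_r(i^*,j^*)\qquad\text{whenever }|S|=R+r,\ 0\leq r\leq h,
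\]
for some functions $f_r$.

Colour a pair $p<q$ in $\{0,\dots,R\}$ by the list
\[
\big(f_r(p+r,q+r),\ f_r(p+r+1,q+r)\big)_{0\leq r\leq h}.
\]
Take a monochromatic triangle $p<q<s$ and put $\zeta_r=f_r(q+r,s+r)$. For $r<h$, choose a face with $|S|=R+r$ and $(i^*,j^*,k^*)=(p+r+1,q+r,s+r)$. Then $z_{23}=\zeta_r$, and
\begin{align*}
z_{12}&=f_r(p+r+1,q+r)=f_r(p+r+1,s+r)=z_{13},\\
z_{13}'&=f_{r+1}(p+r+1,s+r+1)=f_{r+1}(q+r+1,s+r+1)=z_{23}'=\zeta_{r+1}.\qedhere
\end{align*}
\end{proof}

We also use a consequence of \cite[Theorem 2]{KST}: for an $n$-simplex map on a non-empty finite set, the $(n-1)$-faces of a cube of any dimension greater than $n$ admit a permitted colouring.

\begin{proof}[Proof of Theorem \ref{fin}]
We prove that every $I$ is admissible, by induction on the diameter and then on $\min I$. By Theorem \ref{inv} we may assume that $I=\{a,a+2,\dots,b\}$ is a progression. Its word $\ep$ has the letter $e$ in all the positions $a,\dots,b$. Take $j=a+1$ and $Z=\X^{n-2}$.

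Replacing the letters in positions $a,a+1$ by $(\bar e,\bar e)$, $(\bar e,e)$ or $(e,\bar e)$ gives a good word. Indeed, the first two sets have smaller diameter. The third is $I\cup\{a+1\}$, to which Theorem \ref{inv}(2) applies.

In the $n$-cube, let $z\in Z$ be the colours of the facets $(l,\ep_l)$, $l\neq a,a+1$. Let $x$ and $y$ be the colours of $(a+1,\bar e)$ and $(a,\bar e)$. Then $(z,x,y)$ are coordinates. Write the colours of $(a+1,e)$ and $(a,e)$ as $\rho^z_y(x)$ and $\sigma^z_x(y)$. The maps $\rho^z_y$ and $\sigma^z_x$ are bijections, because the two mixed words are good. We must show that, for each $z$,
\begin{align}\label{goal}
(x,y)\mapsto\big(\rho^z_y(x),\sigma^z_x(y)\big)\quad\text{is injective.}
\end{align}

The same description applies to all six active facets of the $N$-cube. Rename the active directions $1,2,3$. Let $z_{12},z_{13},z_{23}$ be the parameters of the squares through the vertex $(\bar e,\bar e,\bar e)$, and let primes denote those of the opposite squares. Let $x,y,w$ be the edges along $1,2,3$ at this vertex. Together with the base, they determine the three squares through the vertex, and then the three opposite squares. Computing the far edges along $3$ and along $2$ in two ways gives
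\begin{align}
\sigma^{z_{23}'}_{\sigma^{z_{12}}_x(y)}\big(\sigma^{z_{13}}_x(w)\big)&=\sigma^{z_{13}'}_{\rho^{z_{12}}_y(x)}\big(\sigma^{z_{23}}_y(w)\big),\label{E3}\\
\rho^{z_{23}'}_{\sigma^{z_{13}}_x(w)}\big(\sigma^{z_{12}}_x(y)\big)&=\sigma^{z_{12}'}_{\rho^{z_{13}}_w(x)}\big(\rho^{z_{23}}_w(y)\big).\label{E2}
\end{align}
The sets (\ref{fam2}) are admissible by the induction hypothesis. So Lemma \ref{base} shows that $\mathcal B$ and $x,y,w$ are coordinates. This has two consequences.
\begin{itemize}
\item For the six parameters of any permitted colouring, (\ref{E3}) and (\ref{E2}) hold for all $x,y,w$.
\item The parameters $z_{12},z_{13},z_{23}$ belong to $\mathcal B$, so they can be prescribed arbitrarily.
\end{itemize}

Put $\Delta_z(x)=\sigma^z_x(x)$ and $A_z=\Delta_z(\X)$. We claim that some $\Delta_z$ is bijective. If $z_{12}=z_{13}$, then (\ref{E3}) with $w=y$ reads
\[
\Delta_{z_{23}'}\big(\sigma^{z_{12}}_x(y)\big)=\sigma^{z_{13}'}_{\rho^{z_{12}}_y(x)}\big(\Delta_{z_{23}}(y)\big).
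\]
As $\rho^{z_{12}}_y$ is onto, it follows that
\begin{align}\label{incl}
\sigma^{z_{13}'}_t(A_{z_{23}})\subset A_{z_{23}'}\qquad\text{for all }t\in\X.
\end{align}

Take a permitted colouring of the cube obtained by replacing the directions $a,a+1$ of the $n$-cube by $L$ consecutive directions. Each square of this $L$-cube gives an $n$-face, and we label the square by its parameter. Here $S$ is the set of the remaining $L-2$ directions in which the square has coordinate $e$. Each three-dimensional face of the $L$-cube gives a permitted colouring of the $N$-cube.

Apply Lemma \ref{ramsey} with $h=|\X|$. By (\ref{incl}),
\[
\sigma_t^{\zeta_{r+1}}(A_{\zeta_r})\subset A_{\zeta_{r+1}}\qquad(t\in\X,\ 0\leq r<h).
\]
So $1\leq|A_{\zeta_0}|\leq\dots\leq|A_{\zeta_h}|\leq h$, and $|A_{\zeta_r}|=|A_{\zeta_{r+1}}|$ for some $r$. For this $r$ the inclusions are equalities. Hence, for every $t$,
\[
\sigma_t^{\zeta_{r+1}}(t)=\Delta_{\zeta_{r+1}}(t)\in A_{\zeta_{r+1}}=\sigma_t^{\zeta_{r+1}}(A_{\zeta_r}),
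\]
and so $t\in A_{\zeta_r}$. Therefore $\Delta_\zeta$ is bijective for $\zeta=\zeta_r$, which proves the claim.

Finally let $z$ be arbitrary, and choose a permitted colouring with $z_{12}=\zeta$ and $z_{13}=z_{23}=z$. Then (\ref{E2}) with $y=x$ reads
\[
\rho^{z_{23}'}_{\sigma^z_x(w)}\big(\Delta_\zeta(x)\big)=\Delta_{z_{12}'}\big(\rho^z_w(x)\big).
\]
The parameters $z_{23}'$ and $z_{12}'$ do not depend on $x,w$. Hence the pair $(\rho^z_w(x),\sigma^z_x(w))$ determines $\Delta_\zeta(x)$, then $x$, and then $w$. This proves (\ref{goal}).

All sets are therefore admissible. The inverse of $c^IT$ is $c^{[n]\setminus I}T$, and the equations follow from Theorem \ref{ent}.
\end{proof}

\begin{remark}\label{heis}
For $n\geq3$ one cannot expect all diagonal maps to be bijective, as they are for $n=2$ \cite{JP}. The map $(x,y,z)\mapsto(x,y+xz,z)$ is a non-degenerate tetrahedron map over any finite field. For $I=\{1,3\}$ it has $\rho^z_x(x)=(1-z)x$, which is constant at $z=1$.
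\end{remark}

\begin{remark}
Two questions are not settled here. We do not know whether a non-degenerate tetrahedron map on an arbitrary infinite set is bijective. Nor do we know whether a non-degenerate rational tetrahedron map {\em without} spectral parameters is always octorational, since Example \ref{sharp} uses its parameters.
\end{remark}

\end{document}
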